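\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Concentrating solutions of singular mean field equations\\ without sign conditions}
\author{Claude}
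\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Esposito and Figueroa showed that a stable critical set of the vortex Hamiltonian produces $m$-bubble solutions of the mean field equation for all $\la$ on one side of $8\pi m$, provided two coefficients $A$ and $B$ satisfy a sign condition near the set. We show that, with no assumption on $A$ and $B$, such solutions exist for all $\la$ in a one-sided neighborhood of $8\pi m$, or else for $\la=8\pi m$. This holds for every stable set if the data are real-analytic or if $m=1$. For smooth data and any $m$, it holds for every set that remains stable after two quadratic variables are added, which includes extremal sets and sets of non-zero degree. For analytic data, every concentrating sequence gives rise to a continuous concentrating curve, and the signs of $A$ and $B$ on an isolated stable set determine the side. The last statement fails for smooth data.
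\end{abstract}

\section{Introduction}
This paper deals with the mean field equation
\begin{equation}\label{mf}
-\Delta_g u=\la\Big(\frac{ke^u}{\int_S ke^u\,dv_g}-\frac1{|S|}\Big),\qquad u\in\bar H=\Big\{u\in H^1(S):\int_S u\,dv_g=0\Big\}.
\end{equation}
Here $(S,g)$ is a closed, connected, oriented surface of area $|S|$ and Gaussian curvature $K$, and $\la>0$. The function $k$ is continuous on $S$ and smooth on the non-empty set $\tilde S=\{k>0\}$.

\medskip\noindent
Equation \eqref{mf} occurs in conformal geometry, in the statistical mechanics of point vortices and in self-dual gauge theories, see \cite{KW,T}. Let $G$ be the Green function, with $-\Delta_gG(\cdot,p)=\de_p-|S|^{-1}$ and zero mean. The singular equation
\begin{equation}\label{sing}
-\Delta_g v=\la\Big(\frac{he^v}{\int_S he^v\,dv_g}-\frac1{|S|}\Big)-4\pi\sum_{i=1}^l n_i\Big(\de_{p_i}-\frac1{|S|}\Big),
\end{equation}
with $h>0$ smooth and $n_i>0$, is equivalent to \eqref{mf} with $k=he^{-4\pi\sum_in_iG(\cdot,p_i)}$.

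\medskip\noindent
Let $\MM$ be the set of $m$-tuples of distinct points of $\tilde S$. We say that a family of solutions $(\la,u)$ with $\int_Ske^u>0$ \emph{concentrates at} $q\in\MM$ if
\begin{equation}\label{conc}
\frac{\la ke^u}{\int_Ske^u\,dv_g}\rightharpoonup8\pi\sum_{j=1}^m\de_{q_j}
\end{equation}
as measures; if $k$ changes sign, we require the same of the absolute value. In this case $\la\to8\pi m$. A family \emph{concentrates on} a set $\DD\subset\MM$ if every sequence extracted from it has a subsequence concentrating at a point of $\DD$.

\medskip\noindent
For $\xi\in S$ let $y_\xi$ be an isothermal chart centered at $\xi$, in which $g=e^{\gamma_\xi}|dy_\xi|^2$ and $\gamma_\xi$, $d\gamma_\xi$ vanish at $\xi$. We take it smooth in $\xi$ up to a rotation. Set $B_r(\xi)=\{|y_\xi|<r\}$ and $H(x,\xi)=G(x,\xi)+\frac1{2\pi}\log|y_\xi(x)|$. By the analysis of Chen and Lin \cite{CL1}, concentration takes place at critical points of
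$$\varphi_m(\xi)=\frac1{4\pi}\sum_j\log k(\xi_j)+\sum_jH(\xi_j,\xi_j)+\sum_{l\ne j}G(\xi_l,\xi_j),\qquad \xi\in\MM .$$
The first two terms in the expansion of $\la-8\pi m$ involve the following quantities, which go back to \cite{CL1,CCL}. Put
$$\Gamma=8\pi\sum_jG(\cdot,\xi_j),\qquad \rho_j=ke^{8\pi H(\cdot,\xi_j)+8\pi\sum_{l\ne j}G(\cdot,\xi_l)},\qquad a_j=(\Delta_g\rho_j-2K\rho_j)(\xi_j),$$
and define $A(\xi)=4\pi\sum_ja_j$ and
\begin{equation}\label{B}
B(\xi)=-2\pi\sum_ja_j\big(1+\log\rho_j(\xi_j)\big)+\lim_{r\to0}\Big[8\int_{S\setminus\cup_jB_r(\xi_j)}ke^\Gamma dv_g-\frac{8\pi}{r^2}\sum_j\rho_j(\xi_j)-A(\xi)\log\frac1r\Big].
\end{equation}
The first half of the next definition is due to Li \cite{Li0}.

\begin{dfn}
A compact set $\DD$ of critical points of a function $f$ is \emph{stable} if, for every compact neighborhood $U$ of $\DD$, all functions sufficiently close to $f$ in $C^1(U)$ have a critical point in $U$. A critical set $\DD$ of $\varphi_m$ is \emph{strongly stable} if $\DD\times\{(0,0)\}$ is stable for the function $\varphi_m(\xi)-ab$ on $\MM\times\R^2$.
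\end{dfn}

\noindent We consider three properties of a set $\DD$, which need not exclude each other.
\begin{itemize}
\item[$(P_+)$] For every $\la>8\pi m$ close to $8\pi m$ there is a solution $u_\la$ of \eqref{mf}, and $u_\la$ concentrates on $\DD$ as $\la\to8\pi m$.
\item[$(P_-)$] The same holds for $\la<8\pi m$.
\item[$(P_0)$] There is a sequence of solutions with $\la=8\pi m$ which concentrates at a point of $\DD$.
\end{itemize}
Chen and Lin \cite{CL2} constructed solutions at non-degenerate critical points with $A\ne0$. Esposito and Figueroa \cite[Theorem 1.5]{EF} proved $(P_\pm)$ for a stable set $\DD$ under the assumption that
\begin{equation}\label{sign}
\pm A(\xi)>0,\qquad\text{or}\qquad A(\xi)=0\ \text{ and }\ \pm B(\xi)>0,
\end{equation}
for all $\xi$ in a neighborhood of $\DD$. Their scheme was adapted to surfaces with boundary in \cite{HBA}. The non-vanishing of $(A,B)$ is also assumed in the uniqueness theorem of \cite{BJLY}.

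\medskip\noindent
Condition \eqref{sign} can be avoided by prescribing the small quantity $\la/\int_Ske^u$ in place of $\la$. This was done for planar domains in \cite{BP,DKM,EGP}, for the flat torus by Figueroa \cite{F}, and for surfaces with boundary by Ahmedou, Bartsch and Hu \cite{ABH} and by Ahmedou, Hu and Zhu \cite{AHZ}. That approach gives solutions for some values of $\la$ tending to the critical one. At a degenerate critical set these solutions need not depend continuously on the small parameter, so it does not show that the values fill an interval. Our main result supplies this information. We call the data \emph{analytic near} $q\in\MM$ if $k$ and $g$ are real-analytic in isothermal coordinates near $q_1,\dots,q_m$.

\begin{theo}\label{main}
Let $\DD\subset\MM$ be a stable critical set of $\varphi_m$. Assume one of the following:
\begin{itemize}
\item[(i)] the data are analytic near every point of $\DD$;
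\item[(ii)] $m=1$;
\item[(iii)] $\DD$ is strongly stable.
\end{itemize}
Then at least one of $(P_+)$, $(P_-)$, $(P_0)$ holds.
\end{theo}

\noindent Thus $A$ and $B$ may change sign or vanish together on $\DD$. Case (iii) contains case (ii), and also the two classes of stable sets singled out in \cite[Definition 1.2]{EF}:

\begin{prop}\label{strong}
A compact critical set $\DD$ of $\varphi_m$ is strongly stable in each of these cases:
\begin{itemize}
\item[(a)] $\DD$ is the set of minimum points, or of maximum points, of $\varphi_m$ in a neighborhood of $\DD$;
\item[(b)] there are no other critical points near $\DD$, and the local degree of $\nabla\varphi_m$ at $\DD$ is non-zero;
\item[(c)] $\DD$ is a non-degenerate critical manifold, or an isolated critical point with a non-trivial critical group;
\item[(d)] $m=1$ and $\DD$ is stable.
\end{itemize}
\end{prop}

\noindent If $k>0$, then $\varphi_m\to+\infty$ when two points collide. For \eqref{sing}, $\varphi_1\to-\infty$ at the sources. Hence we obtain the next statement, whose first part removes the restriction on $m$ in \cite[Corollary 1.3]{EF}.

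\begin{cor}
One of $(P_+)$, $(P_-)$, $(P_0)$ holds in each of the following situations:
\begin{itemize}
\item[(a)] $k>0$ and $m\ge1$ are arbitrary, and $\DD$ is the minimum set of $\varphi_m$;
\item[(b)] the equation is \eqref{sing}, $m=1$, and $\DD$ is the maximum set of $\varphi_1$;
\item[(c)] the equation is \eqref{sing} with $h=1$, the curvature $K$ is constant, and $\DD$ is any stable critical set.
\end{itemize}
\end{cor}

\noindent The alternative $(P_0)$ cannot be omitted. Take the round sphere with $k=1$, $m=1$ and $\DD=\mathbb S^2$. Testing \eqref{mf} with $\langle\nabla x_i,\nabla u\rangle$ as in \cite{KW} gives $(\la-8\pi)\int x_ie^u=0$ for $i=1,2,3$. So one-point concentration occurs only with $\la=8\pi$.

\medskip\noindent
Case (i) follows from a result which needs neither stability nor non-degeneracy, and in which the whole family converges to one configuration.

\begin{theo}\label{curve}
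Let the data be analytic near $q\in\MM$. Let $(\la_n,u_n)$ be solutions concentrating at $q$, with the numbers $\la_n-8\pi m$ all positive, all negative or all zero. Then there is a continuous curve of solutions $[\tau_0,\infty)\ni\tau\mapsto(\la(\tau),u(\tau))\in\R\times C(S)$ which concentrates at $q$ as $\tau\to\infty$, and along which $\la-8\pi m$ has that same sign. In particular $(P_+)$, $(P_-)$ or $(P_0)$, respectively, holds for $\{q\}$.
\end{theo}

\noindent Next we ask whether the side is determined by \eqref{sign} on $\DD$ alone. Two special cases were treated in \cite[Remark 4.5]{EF}.

\begin{theo}\label{side}
Let $\DD$ be stable and let \eqref{sign} hold, with a fixed sign, at the points of $\DD$. Assume that
\begin{equation}\label{log}
\max\{\mp A(\xi),0\}\,\log|\nabla\varphi_m(\xi)|\to0\qquad\text{as }\dist(\xi,\DD)\to0,
\end{equation}
with the convention $0\cdot\infty=0$. Then $(P_\pm)$ holds.
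\end{theo}

\noindent Condition \eqref{log} is trivially true under the hypothesis of \cite[Theorem 1.5]{EF}. It is also automatic if the data are analytic near $\DD$ and there are no other critical points nearby. Indeed, the \L ojasiewicz inequality then gives $\max\{\mp A,0\}\le C\dist(\cdot,\DD)\le C|\nabla\varphi_m|^\theta$ for some $\theta>0$. For smooth data, \eqref{log} cannot be dropped:

\begin{prop}\label{example}
On a flat torus there is a smooth $k>0$ such that $\varphi_1$ has an isolated critical point $q$ of degree $-1$ with $A(q)=0$ and $B(q)>0$, and yet $(P_+)$ and $(P_0)$ fail for $\{q\}$, while $(P_-)$ holds.
\end{prop}

\noindent Theorem \ref{main} leaves one situation open: $m\ge2$, non-analytic data, and a set which is stable but not strongly stable. There we always obtain concentrating sequences, but a full interval of parameters only under the hypotheses of Theorem \ref{side}.

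\medskip\noindent
Sections 2--4 follow the reduction method of \cite{EGP,F,EF}, with the concentration parameter fixed. Then $\la-8\pi m$ is a derivative of the reduced energy, and Lemma \ref{key} gives an intermediate value property for it. The two extra variables used there are the usual device for composing generating functions in symplectic topology \cite{V}. A Darboux-type property for the mass of Schr\"odinger ground states was obtained by minimization in \cite{DDGS}. Theorem \ref{curve} is proved in Section 5 by means of a quasi-analytic class of the type introduced by Ilyashenko \cite{Il}. Section 6 contains the example. The linear theory and Proposition \ref{strong} are proved in the Appendices.

\section{The approximate solution}
For $s\in\R$ we write $\de=e^{s/2}$ and set
$$I_s(u)=\frac12\|u\|^2-8e^s\int_Ske^u\,dv_g+8\pi ms,\qquad \|u\|^2=\int_S|\nabla u|^2dv_g,\quad u\in\bar H .$$
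A critical point of $I_s$ with $\int_Ske^u>0$ solves \eqref{mf} with
\begin{equation}\label{lam}
\la=8e^s\int_Ske^u\,dv_g=8\pi m-(\partial_sI_s)(u).
\end{equation}
Let $\xi$ range in a compact neighborhood $\Xi\subset\MM$ of $\DD$, and let $s\to-\infty$. We write $X\lesssim Y$ if, for every $\sigma>0$, we have $|X|\le C_\sigma\de^{-\sigma}Y$ uniformly in $\xi$ for small $\de$. The norm of the dual space $\bar H^*$ is denoted by $\|\cdot\|_*$, and $Pf$ stands for $f$ minus its mean.

Fix $r_0$ such that the closures of the discs $B_{2r_0}(\xi_j)$ are disjoint and lie in $\tilde S$. Let $\chi$ be a cut-off function equal to $1$ on $[0,r_0]$ and supported in $[0,2r_0)$. With $y_j=y_{\xi_j}$, $\gamma_j=\gamma_{\xi_j}$, $\chi_j=\chi(|y_j|)$ and $\de_j=\de\rho_j(\xi_j)^{1/2}$, we put
$$\theta_j=2\chi_j\log\Big(1+\frac{\de_j^2}{|y_j|^2}\Big),\qquad W_j=8\pi G(\cdot,\xi_j)-\theta_j,\qquad V_j=\chi_je^{-\gamma_j}\frac{8\de_j^2}{(\de_j^2+|y_j|^2)^2},\qquad V=\sum_jV_j .$$
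In $B_{r_0}(\xi_j)$ we have $W_j=8\pi H(\cdot,\xi_j)-2\log(\de_j^2+|y_j|^2)$. Elsewhere $\theta_j$ and $V_j$ are $O(\de^2)$, together with their derivatives. Hence $W_j$ is smooth and
\begin{equation}\label{lapW}
-\Delta_gW_j=V_j-\frac{8\pi}{|S|}+O(\de^2).
\end{equation}
The approximate solution is
$$W=\sum_jPW_j=\Gamma-\sum_j\theta_j+\alpha,\qquad \alpha=\frac1{|S|}\sum_j\int_S\theta_j\,dv_g=O(\de^2|s|).$$
In $\bar H^*$ we have $I_s'(W+\phi)=I_s'(W)+L\phi-N(\phi)$, where
$$L\phi=-\Delta_g\phi-V\phi,\qquad N(\phi)=8\de^2ke^W(e^\phi-1)-V\phi .$$

\begin{lem}\label{err}
Let $\beta=|\nabla\varphi_m(\xi)|+\de$. For $\|\phi\|\le1$,
$$\|I_s'(W)\|_*\lesssim\de\beta,\qquad \|L\|\lesssim1,\qquad \|N'(\phi)\|+\|8\de^2ke^{W+\phi}-V\|_{L^1}\lesssim\de+\|\phi\|,$$
where the operator norms are taken from $\bar H$ to $\bar H^*$.
\end{lem}
\begin{proof}
In $B_{r_0}(\xi_j)$ we have $8\de^2ke^W=V_je^{\gamma_j+\alpha}\rho_j/\rho_j(\xi_j)$. The symmetry of $G$ and the normalization of the charts give $\nabla\log\rho_j(\xi_j)=4\pi\nabla_{\xi_j}\varphi_m$. Therefore
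$$|8\de^2ke^W-V|\le C\de^2+C\sum_jV_j\big(|\nabla\varphi_m||y_j|+|y_j|^2+\de^2|s|\big)\quad\text{on }S.$$
By scaling, $\||y_j|^iV_j\|_{L^p}\le C_p\de^{i-2+2/p}$ for $i=0,1,2$ and $p>1$. Now take $p$ close to $1$, and use \eqref{lapW} together with the H\"older, Sobolev and Moser--Trudinger inequalities.
\end{proof}

\noindent We shall also use
$$Z_{0j}=\chi_j\frac{2\de_j^2}{\de_j^2+|y_j|^2},\qquad Z_{ij}=\chi_j\frac{4\de_j(y_j)_i}{\de_j^2+|y_j|^2},\qquad Y_{ij}=V_jZ_{ij}\qquad(i=1,2).$$
The functions $Z_{0j}-1$ and $Z_{ij}$ solve $\Delta_gZ+V_jZ=0$ in $B_{r_0}(\xi_j)$, and $Y_{ij}=-\Delta_gZ_{ij}+O(\de)$ on $S$. Thus $\|PZ_{0j}\|$, $\|PZ_{ij}\|$ and $\|Y_{ij}\|_*$ are bounded, and
\begin{equation}\label{Z}
\|LPZ_{0j}+V_j\|_*+\|LPZ_{ij}\|_*\lesssim\de,\qquad
\Big(\int_SY_{ij}PZ_{hl}\,dv_g\Big)_{ij,hl}\to\frac{32\pi}3\,\mathrm{Id}.
\end{equation}
Let $\partial$ be the derivative with respect to $\xi_l$ in the $h$-th coordinate direction of $y_l$. Then $\partial|y_l|^2+2(y_l)_h$ is smooth and $O(|y_l|^2)$, and $\partial\de_j=O(\de)$. So the gradient of $\partial W-\de_l^{-1}Z_{hl}$ is $O((\de+|y_j|)^{-1})$ near each $\xi_j$ and bounded elsewhere. Differentiating $Y_{ij}$ costs a factor $\de^{-1}$. Consequently
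\begin{equation}\label{dW}
\|\partial W-\de_l^{-1}PZ_{hl}\|\lesssim1,\qquad \|\partial Y_{ij}\|_*\lesssim\de^{-1}.
\end{equation}

\medskip\noindent
All these objects extend holomorphically to $|\im s|<1$, with the Dirichlet form extended bilinearly. In this strip $|\de_j^2+|y|^2|$ is comparable to $|\de_j|^2+|y|^2$. Hence Lemma \ref{err} and the expansion of the next section remain valid there, with $|\de|$ in the bounds.

\section{The energy expansion}
The following is the counterpart for $I_s$ of \cite[Theorem 3.2]{EF}. From now on $\varphi=32\pi^2\varphi_m$.

\begin{prop}\label{energy}
In $C^1(\Xi)$ we have $I_s(W)=-16\pi m-\varphi-e^s\big(B-\frac s2A\big)+O(\de^4s^2)$.
\end{prop}
\begin{proof}
Near $\xi_j$ we have $\Gamma=-4\log|y_j|+\Gamma_j+O(|y_j|)$, where $\Gamma_j=\log(\rho_j/k)(\xi_j)$. Moreover $\int_S\Gamma=0$, and $\Delta_g\Gamma=8\pi m/|S|$ on $S_r=S\setminus\cup_jB_r(\xi_j)$. Up to terms that vanish as $r\to0$, Green's formula and a radial integration give
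\begin{gather*}
\frac12\int_{S_r}|\nabla\Gamma|^2=\sum_j(4\pi\Gamma_j-16\pi\log r),\qquad
\int_{S_r}\langle\nabla\Gamma,\nabla\theta_j\rangle=32\pi\log\frac{\de_j}r-\frac{8\pi m}{|S|}\int_S\theta_j,\\
\frac12\int_{S_r}|\nabla\theta_j|^2=16\pi\log\frac{\de_j}r-8\pi+O(\de^4).
\end{gather*}
Since $\varphi=\sum_j(8\pi\log\rho_j(\xi_j)-4\pi\Gamma_j)$, it follows that
\begin{equation}\label{e1}
\tfrac12\|W\|^2=-8\pi m-8\pi ms-\varphi+8\pi m\alpha+O(\de^4).
\end{equation}
In $B_{r_0}(\xi_j)$ we have $ke^{W-\alpha}dv_g=f_j(y)(\de_j^2+|y|^2)^{-2}dy$, with $f_j=\rho_je^{\gamma_j}$. The mean of $f_j$ on the circle $|y|=t$ is $\rho_j(\xi_j)+\frac14a_jt^2+R_j(t)$, where $R_j=O(t^4)$. Hence
$$\int_{B_{r_0}(\xi_j)}ke^{W-\alpha}=\pi\rho_j(\xi_j)\Big(\frac1{\de_j^2}-\frac1{r_0^2}\Big)+\frac{\pi a_j}4\Big(\log\frac{r_0^2}{\de_j^2}-1\Big)+\int_{|y|<r_0}\frac{R_j(|y|)}{|y|^4}dy+O(\de^2|s|).$$
On $S_{r_0}$ we have $ke^{W-\alpha}=ke^\Gamma+O(\de^2)$, while $ke^\Gamma dv_g=f_j|y|^{-4}dy$ in $B_{r_0}(\xi_j)$. Comparing with \eqref{B}, we find
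\begin{equation}\label{e2}
8e^s\int_Ske^W=e^\alpha\Big[8\pi m+e^s\Big(B-\frac s2A\Big)+O(\de^4|s|)\Big].
\end{equation}
When \eqref{e2} is subtracted from \eqref{e1}, the terms linear in $\alpha$ cancel, and the expansion follows. The remainders are integrals of explicit functions of $(\de_j,y)$ against functions that are smooth in $\xi$, and $\nabla_\xi\de_j=O(\de)$. So their $\xi$-derivatives obey the same bounds.
\end{proof}

\section{Variational reduction and proof of the main results}
The linear theory is contained in the next statement, proved in Appendix A.

\begin{prop}\label{lin}
For small $\de>0$, the operator
$$\mathcal L(\phi,c)=\Big(L\phi-\sum_{i,j}c_{ij}Y_{ij},\ \Big(\int_SY_{ij}\phi\,dv_g\Big)_{ij}\Big)$$
is an isomorphism from $\bar H\times\R^{2m}$ onto $\bar H^*\times\R^{2m}$, and $\|\mathcal L^{-1}\|\le C|s|$.
\end{prop}

\noindent By Lemma \ref{err}, the map $(\phi,c)\mapsto\mathcal L^{-1}(N(\phi)-I_s'(W),0)$ is a contraction of the ball of radius $\de^{1/2}$. Its fixed point is smooth in $(s,\xi)$ and satisfies
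\begin{equation}\label{proj}
I_s'(W+\phi)=\sum_{i,j}c_{ij}Y_{ij},\qquad\int_SY_{ij}\phi\,dv_g=0,\qquad\|\phi\|+|c|\lesssim\de\beta .
\end{equation}
The function $\phi$ is not affected by rotations of the charts. We define the reduced energy by
$$E(s,\xi)=-I_s(W+\phi)-16\pi m .$$

\begin{prop}\label{red}
We have $E=\varphi+e^s(B-\frac s2A)+r$, where
\begin{equation}\label{r}
|r|+|\partial_sr|+|\partial_s^2r|\lesssim\de^2\big(|\nabla\varphi_m|+\de\big)^2,\qquad|\nabla_\xi r|\lesssim\de .
\end{equation}
If $\de$ is small and $\nabla_\xi E(s,\xi)=0$, then $W+\phi$ solves \eqref{mf} with
$$\la=8\pi m+\partial_sE(s,\xi).$$
These solutions concentrate at $q$ when $s\to-\infty$ and $\xi\to q$.
\end{prop}
\begin{proof}
Lemma \ref{err} and \eqref{proj} give $I_s(W+\phi)-I_s(W)\lesssim\de^2\beta^2$. Together with Proposition \ref{energy}, this is the bound on $r$.

Fix $\sigma>0$. Since $\mathcal L$ is holomorphic in $s$ and $\|\mathcal L\|\lesssim1$, also $\|\partial_s\mathcal L\|\lesssim1$. Hence, for small $\de$, the bound $\|\mathcal L^{-1}\|\le C|s|$ persists on the complex disc of radius $\de^\sigma$ about a real $s$. The contraction argument applies on this disc, so $r$ is holomorphic there and obeys the same bound. Since $\sigma$ is arbitrary, Cauchy's inequalities give the estimates of $\partial_sr$ and $\partial_s^2r$.

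Let $\partial$ be as in \eqref{dW}. Differentiating the constraints gives $\int Y_{ij}\partial\phi=-\int\phi\,\partial Y_{ij}$. Therefore
$$-\partial E-\partial[I_s(W)]=\langle L\partial W,\phi\rangle-\langle N(\phi),\partial W\rangle-\sum c_{ij}\int_S\phi\,\partial Y_{ij}\lesssim\de ,$$
because $\|L\partial W\|_*\lesssim1$, $\|\partial W\|\lesssim\de^{-1}$ and $\|N(\phi)\|_*\lesssim\de^2$. This completes \eqref{r}. By \eqref{Z} and \eqref{dW} we also have
$$-\partial E=\sum c_{ij}\int_S\big(Y_{ij}\partial W-\phi\,\partial Y_{ij}\big)=\de_l^{-1}\Big(\frac{32\pi}3c_{hl}+o(|c|)\Big).$$
So $\nabla_\xi E=0$ implies $c=0$, that is, $I_s'(W+\phi)=0$. In this case $\partial_sE=-(\partial_sI_s)(W+\phi)$, and \eqref{lam} gives the value of $\la$. Concentration follows from the $L^1$ estimate in Lemma \ref{err}.
\end{proof}

\noindent We call $(s,\xi)$ \emph{admissible} if $\nabla_\xi E(s,\xi)=0$. The central step is an intermediate value property of $\partial_sE$ on admissible pairs.

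\begin{lem}\label{key}
Let $\DD$ be strongly stable, and let $U\subset\Xi$ be a compact neighborhood of $\DD$. If $d>0$ is small enough, then for all $\e_-<0<\e_+$ there is an admissible pair with $\xi\in U$ such that
$$\de<d\ \text{ and }\ \partial_sE\in\{\e_-,\e_+\},\qquad\text{or}\qquad\de=d\ \text{ and }\ \partial_sE\in[\e_-,\e_+].$$
\end{lem}
\begin{proof}
Put $e(a,\xi)=E(2\log a,\xi)-\varphi(\xi)$ for small $a>0$, and $e(a,\xi)=0$ for $a\le0$. By \eqref{r}, for small $a$,
$$|e|\le|a|^{3/2},\qquad|\partial_ae|+|\nabla_\xi e|\le|a|^{1/2}.$$
In particular $e$ is of class $C^1$. Define a continuous function $f:\R\to(0,d]$ by
$$f(0)=d,\qquad f(b)=\min\{d,\,2\e_\pm/b\}\quad\text{for }\pm b>0 .$$
Take $\eta\in C_0^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and consider on $U\times[-1,1]^2$ the function
$$\Phi(\xi,a,b)=\varphi(\xi)-ab+\eta(a/d)\,e(a,\xi)+\int_0^bf(t)\,dt .$$
Its $C^1$ distance from $\varphi(\xi)-ab$ is $O(d^{1/2})$, uniformly in $\e_\pm$. The factor $32\pi^2$ in $\varphi$ can be absorbed by rescaling $a$, so strong stability provides a critical point of $\Phi$ for small $d$.

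At this point $\partial_b\Phi=0$ gives $a=f(b)\in(0,d]$. With $s=2\log a$, the remaining equations read
$$\nabla_\xi E(s,\xi)=0,\qquad ab=a\,\partial_ae=2\,\partial_sE(s,\xi).$$
By the definition of $f$, we have $ab\in\{2\e_-,2\e_+\}$ if $a<d$, and $ab\in[2\e_-,2\e_+]$ if $a=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $E(s,\cdot)\to\varphi$ in $C^1$, stability gives admissible pairs with $s\to-\infty$ and $\dist(\xi,\DD)\to0$. So some sequence of solutions concentrates at a point $q\in\DD$. Along a subsequence the sign of $\la-8\pi m$ is constant, and case (i) follows from Theorem \ref{curve}. Case (ii) reduces to (iii) by Proposition \ref{strong}.

Assume (iii), and suppose that $(P_0)$ fails. Let $U_n$ be the closed $\frac1n$-neighborhood of $\DD$, and choose $d_n\le\frac1n$ for which Lemma \ref{key} applies to $U_n$. The admissible pairs with $\de=d_n$ and $\xi\in U_n$ form a compact set. For large $n$, $\partial_sE$ has no zero on this set, since otherwise $(P_0)$ would hold. Hence $|\partial_sE|>\e_n$ on it, for some $\e_n>0$.

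Let $\Lambda_n$ be the set of values of $\partial_sE$ at admissible pairs with $\de\le d_n$ and $\xi\in U_n$. By Lemma \ref{key}, $\Lambda_n$ contains at least one of any two numbers $\e_-\in[-\e_n,0)$ and $\e_+\in(0,\e_n]$. Therefore it contains one of these two intervals entirely. Along a subsequence the side is always the same, say the right one, and we may assume that $\e_n$ decreases to $0$. For $\la-8\pi m\in(\e_{n+1},\e_n]$, let $u_\la$ be a solution provided by $\Lambda_n$. By Proposition \ref{red}, this family satisfies $(P_+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{side}]
We refine the cut-off argument of \cite[Section 4]{EF}. We treat the upper sign; the other is symmetric. We claim that there is $c>0$ such that, for $\xi$ close to $\DD$ and $\de$ small,
\begin{equation}\label{conv}
|\nabla\varphi_m(\xi)|\le e^{s/10}\quad\Longrightarrow\quad\partial_sE\ge ce^s\ \text{ and }\ \partial_s^2E\ge ce^s .
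\end{equation}
Consider a sequence with $s\to-\infty$, $\xi\to q\in\DD$ and $|\nabla\varphi_m(\xi)|\le e^{s/10}$. By \eqref{r},
$$e^{-s}\partial_s^iE=B-\frac{s+i}2A+o(1),\qquad i=1,2.$$
If $A(q)>0$, this tends to $+\infty$. If $A(q)=0$, its lower limit is at least $B(q)>0$, because $|s|\max\{-A,0\}\to0$ by \eqref{log}. The claim follows by compactness of $\DD$.

Let $U$ be a small compact neighborhood of $\DD$, and let $\e=\la-8\pi m>0$ be small. If $\xi\in U$ and $|\nabla\varphi_m(\xi)|<\e^{1/5}$, then \eqref{conv} applies for all $s\in[2\log\e,\frac12\log\e]$. On this interval $\partial_sE$ increases from a value below $\e$ to a value above $\e$. So $\partial_sE=\e$ has a unique solution $s(\xi)$, which is smooth and satisfies $e^{s(\xi)}\le\e/c$. The function $F(\xi)=E(s(\xi),\xi)-\e s(\xi)$ has gradient $(\nabla_\xi E)(s(\xi),\xi)$. Hence
$$|F-\varphi|\le C\e|\log\e|,\qquad|\nabla(F-\varphi)|\le\e^{1/3}.$$
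Take a cut-off function $\eta$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and set
$$\Phi=\varphi+\eta\big(\e^{-2/5}|\nabla\varphi_m|^2\big)(F-\varphi).$$
The gradient of the cut-off factor is $O(\e^{-1/5})$, so $\|\Phi-\varphi\|_{C^1(U)}\le C\e^{1/3}$. By stability, $\Phi$ has a critical point $\xi_\e$, which can be chosen with $\dist(\xi_\e,\DD)\to0$. There $|\nabla\varphi_m|\le C\e^{1/3}$, so $\Phi=F$ near $\xi_\e$. Thus $(s(\xi_\e),\xi_\e)$ is admissible with $\partial_sE=\e$, and Proposition \ref{red} gives $(P_+)$.
\end{proof}

\section{Proof of Theorem \ref{curve}}
We shall write \eqref{mf} near the given sequence as an equation $\cF(\tau,e)=0$. It will be analytic in the unknown $e$ and quasi-analytic in a logarithmic parameter $\tau\to+\infty$. We begin with a curve selection lemma for such equations.

\medskip\noindent
For $C\ge1$ let $\Omega_C=\{\tau\in\C:\re\tau>C,\ C|\im\tau|<(\re\tau)^2\}$. In this region, powers of $\tau$ are negligible with respect to exponentials. Given a complex Banach space $X$, let $\QQ(X)$ be the class of maps $f$, holomorphic from some $\Omega_C$ to $X$, such that for all $N$
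$$f(\tau)=\sum_{n=0}^Nc_n(\tau)e^{-n\tau}+o(|e^{-N\tau}|)\qquad\text{as }\tau\to\infty\text{ in }\Omega_C .$$
Here the $c_n$ are $X$-valued germs which are meromorphic at $\infty$, and $c_0$ is holomorphic there. We write $f(\infty)=c_0(\infty)$. This class has two properties.
\begin{itemize}
\item[(Q1)] If $\Sigma$ is a holomorphic map of Banach spaces defined near $f(\infty)$, then $\Sigma\circ f$ is of class $\QQ$.
\item[(Q2)] If $f\not\equiv0$, there are integers $l,n$ such that $\tau^le^{n\tau}f$ belongs to $\QQ(X)$ and is non-zero at $\infty$.
\end{itemize}
Property (Q1) follows from Taylor's formula at $c_0(\tau)$. For (Q2) it suffices to show that some $c_n$ is non-zero, and we argue as in \cite{Il}. For large $C'$, the map $\zeta\mapsto\zeta+C'\sqrt{\zeta+1}$ sends the right half-plane into $\Omega_C$. If all $c_n$ vanish, the composition of $f$ with this map is bounded and decays faster than any exponential on the real axis. By the Phragm\'en--Lindel\"of principle it is zero.

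Let $H^\infty$ denote spaces of bounded holomorphic maps. Let $\QQ_d$ be the algebra of functions $f(\tau,x)$, real for real arguments, such that $\tau\mapsto f(\tau,\cdot)$ belongs to $\QQ(H^\infty(O))$ for some neighborhood $O$ of $0\in\C^d$. The next proof uses the classical alternation of Weierstrass preparation and Tarski elimination, as in \cite{DvD}. Signs take values in $\{-1,0,1\}$.

\begin{lem}\label{sel}
Let $f_1,\dots,f_l\in\QQ_d$, and let $(\tau_n,x_n)\to(+\infty,0)$ be a real sequence along which each $f_i$ has constant sign. Then there is a continuous real curve $x(\tau)\to0$, defined for large real $\tau$, along which each $f_i$ has that same sign.
\end{lem}
\begin{proof}
We use induction on $d$. The case $d=0$ is (Q2).

Let $d\ge1$ and $x=(x',x_d)$. Discard the $f_i$ which vanish identically. By (Q2) we may assume $f_i(\infty,\cdot)\not\equiv0$. After a real linear change of variables, $f_i(\infty,0,x_d)\not\equiv0$ for all $i$. Choose a small closed disc in the $x_d$-plane on which these functions have no zero except possibly $0$. For $(\tau,x')$ near $(\infty,0)$, let $P_i$ be the monic polynomial in $x_d$ having the same zeros as $f_i$ in this disc.

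The power sums of these zeros are $\frac1{2\pi\mathrm i}\oint x_d^{\,j}\,\partial_{x_d}f_i/f_i\,dx_d$. By (Q1), the coefficients of $P_i$ belong to $\QQ_{d-1}$. The quotient $f_i/P_i$ has constant non-zero sign at real points near $(\infty,0)$, and the roots of $P_i$ tend to $0$ as $(\tau,x')\to(\infty,0)$. So we may replace each $f_i$ by $P_i$. We also add the polynomial $x_d$ to the list, passing to a subsequence.

By \cite[Theorem 2.3.1]{BCR}, the space of coefficients splits into finitely many semi-algebraic sets with the following property. Over each set, the real roots of the $P_i$ are given by continuous functions $\zeta_1<\dots<\zeta_\nu$, and each $P_i$ has constant sign on every graph and on every band delimited by them. Along a subsequence, the points $(\tau_n,x_n)$ lie over a single set and in a single graph or band. Membership in that set is decided by the signs of finitely many elements of $\QQ_{d-1}$. By induction, there is a continuous curve $x'(\tau)\to0$ along which the coefficients stay in the set. According to the graph or band in question, we take $x_d(\tau)$ equal to $\zeta_j$, $\frac12(\zeta_j+\zeta_{j+1})$, $\zeta_1-\frac1\tau$ or $\zeta_\nu+\frac1\tau$.
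\end{proof}

\begin{cor}\label{selB}
Let $X,Y$ be real Banach spaces, and let $O$ be a ball about $e_*\in X$ in the complexification of $X$. Let $\cF\in\QQ(H^\infty(O,Y_\C))$ be real for real arguments, with $D_e\cF(\infty,e_*)$ Fredholm. Suppose that $\cF(\tau_n,e_n)=0$ for a real sequence $(\tau_n,e_n)\to(+\infty,e_*)$, and that a continuous affine function $\ell$ has constant sign on the $e_n$. Then there is a continuous real curve $e(\tau)\to e_*$ with $\cF(\tau,e(\tau))=0$, along which $\ell$ has that same sign.
\end{cor}
\begin{proof}
Write $e=e_*+x+e'$, with $x$ in the kernel of $D_e\cF(\infty,e_*)$ and $e'$ in a complement. Project the equation onto the range, and regard the map $\cF(\tau,\cdot)\in H^\infty(O,Y_\C)$ itself as a parameter. The holomorphic implicit function theorem gives $e'$ as a holomorphic function of this parameter and of $x$. By (Q1), $\ell$ and the finitely many remaining equations become elements of $\QQ_d$, and Lemma \ref{sel} applies.
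\end{proof}

\noindent We now describe the solutions near one concentration point. Let $U_\de=\log\frac{8\de^2}{(\de^2+|z|^2)^2}$, and consider on the unit disc $\mathbb D$ the equation
\begin{equation}\label{loc}
\Delta\Psi+e^{U_\de}\big(e^{\kappa+\Psi}-1\big)=0 .
\end{equation}
Let $\cA_\sigma$ be the Banach algebra of series $f=\sum_{a+b\ge1}f_{ab}z^a\bar z^b$, with norm $\|f\|_\sigma=\sum(1+a+b)^\sigma|f_{ab}|$. Put $\cA=\cA_{1/2}$. For $\kappa\in\cA$ we look for a solution of the form
\begin{equation}\label{Psi}
\Psi_{\kappa,\de}(z)=\sum_{a,b}\psi_{ab}\Big(\log\frac{|z|^2}{\de^2}\Big)z^a\bar z^b .
\end{equation}
With $p(\tau)=2e^\tau(1+e^\tau)^{-2}$, equation \eqref{loc} follows from the system
\begin{equation}\label{ode}
(\partial_\tau+a)(\partial_\tau+b)\psi_{ab}+p(\tau)\big[e^{\kappa+\psi(\tau)}-1\big]_{ab}=0,
\end{equation}
which does not contain $\de$. Let $\Omega=\{\re\tau>0,\ |\im\tau|<(\re\tau)^2\}$.

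\begin{lem}\label{model}
There is a ball $\cB\subset\cA$ about $0$ such that, for $\kappa\in\cB$, system \eqref{ode} has a bounded solution $\psi[\kappa]:\R\cup\Omega\to\cA_{3/2}$ with the following properties. It is holomorphic in $\kappa$ and in $\tau\in\Omega$, it is real for real $\kappa$ and $\tau$, it vanishes for $\kappa=0$, and it is $O(e^{\tau/2})$ as $\tau\to-\infty$. Moreover
$$\psi\in\QQ\big(H^\infty(\cB,\cA_{3/2})\big),\qquad\partial_\tau\psi\in\QQ\big(H^\infty(\cB,\cA)\big),$$
and the coefficients $c_n$ are polynomials in $\tau$.
\end{lem}
\begin{proof}
\emph{The kernel.} Let $T(\zeta)$ be the operator which multiplies the coefficient of $z^a\bar z^b$ by
$$T_{ab}(\zeta)=\zeta\int_0^1e^{-(ta+(1-t)b)\zeta}dt .$$
This is the fundamental solution of $(\partial+a)(\partial+b)$, and $T_{ab}'=e^{-b\zeta}-aT_{ab}$. For every $N\ge0$ and $\re\zeta>0$ we have
\begin{equation}\label{T}
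T(\zeta)=\sum_{n=0}^N(T_n+\zeta\tilde T_n)e^{-n\zeta}+R_N(\zeta),\qquad
\|R_N\|_{\cA\to\cA_{3/2}}+\|R_N'\|_{\cA\to\cA}\le C_N\frac{|\zeta|}{\re\zeta}e^{-(N+\frac34)\re\zeta},
\end{equation}
where $T_n,\tilde T_n:\cA\to\cA_{3/2}$ are bounded and $\tilde T_0=0$. To see this, assume $a\ge b$.
\begin{itemize}
\item The finitely many entries with $a\le N$ go into the sum.
\item If $b\le N<a$, then $T_{ab}=(e^{-b\zeta}-e^{-a\zeta})/(a-b)$ and $a/(a-b)\le N+1$. The first term goes into the sum and the second into $R_N$.
\item If $b>N$, the integral formula gives $(a-N-\frac34)|T_{ab}|\le\frac{|\zeta|}{\re\zeta}e^{-(N+\frac34)\re\zeta}$, and the entry goes into $R_N$.
\end{itemize}

\emph{Existence.} For $\tau\in\Omega$, let $\Lambda_\tau$ be the path which follows the real axis from $-\infty$ to $\frac12\re\tau$, and then the segment to $\tau$. This segment lies in $\Omega$. For real $\tau$, let $\Lambda_\tau=(-\infty,\tau]$. Let $\mathcal X$ be the space of bounded continuous maps $\R\cup\Omega\to\cA$ which are holomorphic in $\Omega$, and put
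$$\cT f(\tau)=\int_{\Lambda_\tau}T(\tau-\tau')p(\tau')f(\tau')\,d\tau' .$$
Let $\tau\in\Omega$, $\tau'\in\Lambda_\tau$ and $\zeta=\tau-\tau'$. Both $|\zeta|/\re\zeta$ and $|d\tau'|/d\re\tau'$ are at most $1+2\re\tau$. Moreover $\re\tau\le2\re\zeta$ on the real part of the path, and $\re\tau\le2\re\tau'$ on the segment. Since $|p(\tau')|\le Ce^{-|\re\tau'|}$, estimate \eqref{T} with $N=0$ yields, for all $\tau\in\R\cup\Omega$,
\begin{equation}\label{volt}
\|\cT f(\tau)\|_{3/2}+\|(\cT f)'(\tau)\|_{1/2}\le C\int_{-\infty}^{\re\tau}e^{-|t|/2}\sup_{\re\tau'\le t}\|f(\tau')\|_{1/2}\,dt .
\end{equation}
Each component of $\cT f$ is holomorphic in $\Omega$ by Cauchy's theorem, so $\cT$ maps $\mathcal X$ into itself. Iterating \eqref{volt} gives $\|\cT^n\|\le(4C)^n/n!$. Hence $\mathrm{Id}+\cT$ is invertible. The holomorphic implicit function theorem now solves
$$\psi+\cT(e^{\kappa+\psi}-1)=0$$
for $\kappa$ in a small ball $\cB$. By \eqref{volt}, $\psi$ has all the stated properties except possibly the expansions.

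\emph{Expansions.} We regard all functions of $\tau$ as taking values in spaces $H^\infty(\cB,\cdot)$. Say that $f$ has an expansion of order $N$ if, in $\Omega$,
$$f=\sum_{n=0}^Nc_n(\tau)e^{-n\tau}+O\big((1+|\tau|)^M|e^{-(N+\frac12)\tau}|\big)$$
for some $M$ and some polynomials $c_n$. Being bounded, $\psi$ has an expansion of order $-1$, and in any expansion of $\psi$ the coefficient $c_0$ is constant.

Suppose that $\psi$ has an expansion of order $N-1$. Since $p=2e^{-\tau}+\cdots$, the function $F=p\,(e^{\kappa+\psi}-1)$ has one of order $N$. Write $F=F_1+F_2$, where $F_1$ is the finite sum. The bound on $F_2$ also holds on the negative axis. Now insert \eqref{T} in $\psi=-\int_{\Lambda_\tau}T(\tau-\tau')F(\tau')d\tau'$.
\begin{itemize}
\item The kernel $R_N$ applied to $F_1$ gives $\int_0^\infty R_N(\zeta)F_1(\tau-\zeta)d\zeta$, a finite sum of the required form.
\item The kernel $R_N$ applied to $F_2$ gives a remainder of the required size, because $N+\frac34>N+\frac12$.
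\item The other terms are products of $\tau^ie^{-n\tau}$ with primitives of $\tau^le^{n\tau}F$, where $n\le N$. The primitive of the part with $F_1$ is explicit. Up to a constant, that of the part with $F_2$ is an integral over the horizontal half-line from $\tau$ to $\infty$, and it contributes a remainder of the required size.
\end{itemize}
So $\psi$ has an expansion of order $N$ in $\cA_{3/2}$. The same argument with $T'$ in place of $T$ treats $\partial_\tau\psi$ in $\cA$.
\end{proof}

\noindent For real $\kappa\in\cB$ and $0<\de<1$, the function \eqref{Psi} is bounded by $C|z|$, uniformly in $\de$. For fixed $\de$ it is $O(|z|^2)$ at the origin. It solves \eqref{loc} in the sense of distributions in $\mathbb D\setminus\{0\}$, hence classically in $\mathbb D$, and it belongs to $C^1(\overline{\mathbb D})$. With $\tau=-2\log\de$, its Cauchy data on $\partial\mathbb D$ are
\begin{equation}\label{cauchy}
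\sum\psi_{ab}(\tau)e^{\mathrm i(a-b)\vartheta}\in H^{3/2},\qquad\sum\big((a+b)\psi_{ab}+2\psi_{ab}'\big)(\tau)e^{\mathrm i(a-b)\vartheta}\in H^{1/2}.
\end{equation}
Let $\cH$ be the space of harmonic functions $h\in H^2(\mathbb D)$ with $h(0)=0$ and $\nabla h(0)=0$. We identify them with their traces in $H^{3/2}(\partial\mathbb D)$. By the Cauchy--Schwarz inequality, $\cH$ embeds compactly in $\cA$. Note that $h+\Psi_{\kappa+h,\de}$ also solves \eqref{loc}. The next lemma shows that this family contains the solutions we need. We denote by $\Pi$ the projection which removes the Fourier modes $0,\pm1$.

\begin{lem}\label{capture}
There is $\e_0>0$ with the following property. Let $\eta_n$ be smooth solutions of \eqref{loc} on $\overline{\mathbb D}$, with $\de=\de_n\to0$ and real $\kappa=\kappa_n$. Assume that:
\begin{itemize}
\item $\eta_n(0)=0$, $\nabla\eta_n(0)=0$, $|\eta_n|\le C$, and $\eta_n(\de_n\cdot)\to0$ locally uniformly in $\R^2$;
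\item $\kappa_n$ converges in $\cA$ and $\Pi\eta_n|_{\partial\mathbb D}$ converges in $\cH$, to limits of norm less than $\e_0$.
\end{itemize}
Then $\eta_n=h_n+\Psi_{\kappa_n+h_n,\de_n}$ for large $n$, where $h_n$ converges in $\cH$ and $\lim(\kappa_n+h_n)\in\cB$.
\end{lem}
\begin{proof}
Linearizing \eqref{ode} at $\kappa=0$, one checks that $D_\kappa\psi[0]z^a=-\frac{2}{(a+1)(1+e^{-\tau})}z^a$, and likewise for $\bar z^a$. So at $\kappa=h=0$ the derivative of $h\mapsto h+\Pi\psi[\kappa+h](\tau)|_{\partial\mathbb D}$ is a Fourier multiplier on $\cH$ with entries in $[\frac13,1]$. These maps are holomorphic in $(\kappa,h)$, and they converge uniformly as $\tau\to\infty$. For small $\e_0$, the implicit function theorem therefore gives a convergent sequence $h_n$ such that
$$v=\eta_n-h_n-\Psi_{\kappa_n+h_n,\de_n}\qquad\text{satisfies}\qquad\Pi v=0\ \text{ on }\partial\mathbb D .$$
We show that $v=0$. Use the variables $t=\log(|z|/\de_n)$ and $\vartheta=\arg z$, and put $w(t)=2\cosh^{-2}t$. Subtracting the two equations, we get
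$$v_{tt}+v_{\vartheta\vartheta}+wv=f,\qquad f=o_nwv .$$
Here the functions $o_n$ are uniformly bounded and tend to $0$ locally uniformly. Also $v,\nabla v=O(e^{2t})$ as $t\to-\infty$. Let $M=\|(1+e^t)^{-3/2}v\|_{L^2}$, with the norm taken on the half-cylinder. By the Cauchy--Schwarz inequality and dominated convergence,
$$\|f\|_{L^2}+\int e^{-t}\|f(t,\cdot)\|_{L^2}\,dt=o(1)M .$$
Since $w\le2$, testing the equation with $\Pi v$ gives $2\|\Pi v\|_{L^2}\le\|f\|_{L^2}$. For the modes $i=0,\pm1$, variation of constants from $-\infty$ gives
$$|v_i(t)|\le\int_{-\infty}^te^{t-t'}\big(w|v_i|+|f_i|\big)dt' .$$
Gronwall's lemma then yields $|v_i(t)|\le o(1)Me^t$. Since $e^t(1+e^t)^{-3/2}\in L^2(\R)$, we obtain $M\le o(1)M$. Hence $v=0$ for large $n$.
\end{proof}

\noindent Finally, we recall the following facts from \cite[Theorem 0.3]{Li} and \cite{ChL}. Let $-\Delta v_n=V_ne^{v_n}$ in a disc, with $\log V_n$ bounded in $C^1$, $V_ne^{v_n}\rightharpoonup8\pi\de_0$, and bounded oscillation of $v_n$ on the boundary. Let $\xi_n$ be a maximum point of $v_n$, and define $\de_n$ by $8\de_n^{-2}=V_ne^{v_n}(\xi_n)$. Then
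\begin{equation}\label{Li}
\eta_n=v_n(\xi_n+\cdot)+\log V_n(\xi_n)-U_{\de_n}\ \text{ is uniformly bounded, and }\ \eta_n(\de_n\cdot)\to0\text{ in }C_{\rm loc}(\R^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{curve}]
\emph{Step 1: the form of the sequence.} Define $\tau_n$ by $e^{-\tau_n}=\la_n/\int_Ske^{u_n}$. Then $w_n=u_n-\tau_n$ solves
\begin{equation}\label{w}
\Delta_gw+ke^w=\la/|S|
\end{equation}
with $\la=\la_n$. Let $\Gamma$ correspond to $\xi=q$. By \eqref{conc}, $u_n\to\Gamma$ in $L^1$, and Fatou's lemma forces $\tau_n\to\infty$. Away from the $q_j$, the Brezis--Merle inequality \cite{BM} bounds $e^{u_n}$ locally in every $L^p$. Hence $u_n\to\Gamma$ there in $W^{2,p}_{\rm loc}$, for all $p<\infty$.

Take a holomorphic coordinate $z$ centered at $q_j$, with $g=e^{\gamma_j}|dz|^2$, and a real-analytic local solution $b_j$ of $\Delta_gb_j=1/|S|$. In terms of $v=w-\la b_j$, equation \eqref{w} becomes
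$$\Delta v+e^{\ell_j+v}=0,\qquad\ell_j=\log k+\gamma_j+\la b_j .$$
Let $\kappa_j(\xi_j,\la)=\ell_j(\xi_j+\cdot)-\ell_j(\xi_j)$. We dilate $z$ so that $\{|z|\le4\}$ corresponds to a very small disc in $S$. Then $\kappa_j$ extends holomorphically, with values in $\cA$, to $(\xi_j,\la)$ near $(0,8\pi m)$ in $\C^2\times\C$. Moreover, both $\kappa_j(0,8\pi m)$ and $\Pi(\Gamma-8\pi mb_j)|_{\partial\mathbb D}$ have norm less than $\e_0$.

By \eqref{Li} and Lemma \ref{capture}, for large $n$ the function $w_n$ has the form
\begin{equation}\label{inner}
w(\xi_j+z)=\la b_j(\xi_j+z)-\ell_j(\xi_j)+U_{\de_j}(z)+h_j(z)+\Psi_{\kappa_j+h_j,\de_j}(z),\qquad|z|\le1 .
\end{equation}
Here $\xi_j\to0$, and $h_j$ converges in $\cH$. Write $\de_j^2=e^{-\tau-\nu_j}$. Evaluating \eqref{inner} on $|z|=1$ shows that $\nu_j$ is bounded, so we may assume that it converges.

\emph{Step 2: the matching problem.} Let $S'$ be $S$ with the $m$ discs $\{|z|<1\}$ removed. Let $\Theta_\xi$ be the diffeomorphism given by $z\mapsto z+\chi(z)\xi_j$ near each $q_j$ and by the identity elsewhere. Here $\chi=1$ for $|z|\le2$ and $\chi=0$ for $|z|\ge3$. The unknown is
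$$e=\big(\omega,(h_j,\xi_j,\nu_j)_j,\la\big)\in H^2(S')\times(\cH\times\R^2\times\R)^m\times\R .$$
It represents the function $w$ given by \eqref{inner} in the translated discs and by $w\circ\Theta_\xi=\omega-\tau$ on $S'$. We define $\cF(\tau,e)\in L^2(S')\times(H^{3/2}\times H^{1/2})^m$ as follows. Its first component is
$$\Delta_{\Theta_\xi^*g}\,\omega+e^{-\tau}(k\circ\Theta_\xi)e^\omega-\la/|S| .$$
The other components are the Cauchy data on $|z|=1$ of the difference between $\omega$ and
$$\la b_j(\xi_j+z)-\ell_j(\xi_j)+\log8-\nu_j-2\log\big(e^{-\tau-\nu_j}+|z|^2\big)+h_j+\Psi_{\kappa_j+h_j,\de_j}.$$
If $\cF(\tau,e)=0$, then $w$ is a weak solution of \eqref{w} on $S$. By Step 1, $\cF(\tau_n,e_n)=0$ for a sequence $e_n$ converging to some $e_*$.

The coefficients of the first component depend on $\xi$ only where the data are analytic, so they extend holomorphically in $\xi$. Also, the polynomial expansions of Lemma \ref{model} are preserved by the bounded complex shifts $\tau\mapsto\tau+\nu_j$. In view of \eqref{cauchy}, $\cF$ is of class $\QQ$ on a complex ball about $e_*$.

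Since $\cH\subset\cA$ is compact, the derivative of $\cF(\infty,\cdot)$ at $e_*$ with respect to $(\omega,h)$ is a compact perturbation of
$$(\omega,h)\mapsto\big(\Delta_g\omega,\ \text{Cauchy data of }\omega-h_j\big).$$
This operator is Fredholm. Indeed, on $H^2(S')\times H^2(\mathbb D)^m$ the jump of the Cauchy data is surjective. Its kernel is $H^2(S)$, on which $\Delta_g$ is Fredholm. Restricting to harmonic $h_j$, and then to $h_j\in\cH$, preserves the Fredholm property. The other unknowns are finite in number, so $D_e\cF(\infty,e_*)$ is Fredholm.

\emph{Step 3: conclusion.} Corollary \ref{selB}, applied with the affine function $\la-8\pi m$, gives a continuous curve $e(\tau)\to e_*$ of zeros of $\cF$ with the required sign. Integrating \eqref{w} gives $\int_Ske^w=\la$, so $u=Pw$ solves \eqref{mf}. Outside the discs $ke^w=O(e^{-\tau})$, and inside them $ke^wdv_g=e^{U_{\de_j}+O(|z|)}dz$. Hence the curve concentrates at $q$. The last assertion of the theorem follows from the intermediate value theorem applied to $\la(\tau)$.
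\end{proof}

\section{Proof of Proposition \ref{example}}
Let $S=\R^2/\mathbb Z^2$, $q=0$ and $f(t)=e^{-1/t^2}$. Choose a smooth $k>0$ such that, in a small disc $B_r$ about $0$,
$$\log k=(x_1-4\pi)x_2^2+f(x_1).$$
Then $4\pi\varphi_1-\log k$ is constant, and in $B_r$
$$\nabla\log k=\big(x_2^2+f'(x_1),\,2x_2(x_1-4\pi)\big),\qquad\Delta\log k+8\pi=2x_1+f''(x_1).$$
So $0$ is an isolated critical point of degree $-1$, and $A(0)=0$. By \eqref{B}, we obtain $B(0)>0$ by taking $k$ large enough away from $B_r$.

Let $(\la_n,u_n)$ concentrate at $0$. Let $\mu_n\to\infty$ be the maximum of $u_n-\log\int_Ske^{u_n}$, attained at $\xi_n\to0$. Chen and Lin \cite[Theorem 1.1]{CL1} proved that
\begin{equation}\label{CL}
\la_n-8\pi=\frac2{k(\xi_n)}\big[\Delta\log k(\xi_n)+8\pi\big]\mu_ne^{-\mu_n}+O(e^{-\mu_n}).
\end{equation}
By Li's estimate, the probability density $\varrho_n=ke^{u_n}/\int_Ske^{u_n}$ is comparable on $S$ to $e^{-\mu_n}(e^{-\mu_n}+\dist(x,\xi_n)^2)^{-2}$. Testing \eqref{mf} with $\partial_1u_n$ gives $\int_S\varrho_n\,\partial_1\log k=0$. Therefore
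\begin{equation}\label{poh}
-\int_{B_r}f'(x_1)\varrho_n=\int_{B_r}x_2^2\varrho_n+O(e^{-\mu_n})\ge c\,\mu_ne^{-\mu_n}.
\end{equation}
Suppose that $(\xi_n)_1\ge-\mu_n^{-2/3}$ along a subsequence. Where $x_1\ge-2\mu_n^{-2/3}$, we have $-f'(x_1)\le e^{-\mu_n}$. In the rest of $B_r$ we have $|x-\xi_n|\ge|x_1|/2$ and $|f'(x_1)|\le Cx_1^4$, so $|f'|\varrho_n\le Ce^{-\mu_n}$. This contradicts \eqref{poh}.

Hence $(\xi_n)_1<-\mu_n^{-2/3}$ for large $n$, and the bracket in \eqref{CL} is at most $-\mu_n^{-2/3}$. It follows that $\la_n<8\pi$. Thus $(P_+)$ and $(P_0)$ fail, and $(P_-)$ holds by Theorem \ref{main}.\qed

\section{Appendix A}
\begin{proof}[Proof of Proposition \ref{lin}]
We follow the method of \cite{EGP}. The operator $\mathcal L$ is Fredholm of index $0$, so an a priori estimate suffices. By \eqref{Z}, after subtracting a combination of the $PZ_{ij}$ from $\phi$, we may assume $\int Y_{ij}\phi=0$. If $L\phi=h+\sum c_{ij}Y_{ij}$, testing with the $PZ_{ij}$ gives
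$$|c|+\|L\phi\|_*\le C\big(\|h\|_*+\de^{1/2}\|\phi\|\big).$$
So it remains to exclude a sequence with
$$s\to-\infty,\qquad\|\phi\|=1,\qquad|s|\,\|L\phi\|_*\to0,\qquad\int_SY_{ij}\phi=0 .$$
For such a sequence, testing $L\phi$ with $PZ_{0j}$ and using \eqref{Z} gives
\begin{equation}\label{mean}
\int_SV_j\phi=o(|s|^{-1}).
\end{equation}
Let $\phi_j(y)=\phi(y_j^{-1}(\de_jy))$ for $|y|<2r_0/\de_j$, and extend it to $\R^2$ by inversion in the boundary circle. Its Dirichlet integral is at most $2$. We view $\phi_j$ as a function on $\mathbb S^2$ by stereographic projection. By \eqref{mean} and the Poincar\'e inequality, it is bounded in $H^1(\mathbb S^2)$. A subsequence converges weakly in $H^1(\mathbb S^2)$, and strongly in $L^2(\mathbb S^2)$, to a solution of $-\Delta v=2v$, that is, to a first spherical harmonic. By the orthogonality conditions, the limit is $t_j\frac{1-|y|^2}{1+|y|^2}$ for some $t_j\in\R$.

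Next we test $L\phi$ with $PW_j$, whose norm is $O(|s|^{1/2})$. By \eqref{lapW} and \eqref{mean}, $\sum_l\int V_lW_j\phi\to0$. The terms with $l\ne j$ tend to $0$ by \eqref{mean}. In $B_{r_0}(\xi_j)$ we have
$$W_j=-4\log\de_j+8\pi H(\cdot,\xi_j)-2\log(1+|y_j/\de_j|^2).$$
Using \eqref{mean} once more, we get
$$0=-2t_j\int_{\R^2}\frac{8(1-|y|^2)}{(1+|y|^2)^3}\log(1+|y|^2)\,dy=8\pi t_j .$$
Thus $\int V\phi^2\to0$, and $1=\langle L\phi,\phi\rangle+\int V\phi^2\to0$. This is a contradiction.
\end{proof}

\section{Appendix B}
\begin{proof}[Proof of Proposition \ref{strong}]
In case (b), the gradient of $\varphi_m(\xi)-ab$ has non-zero local degree by the product formula, and this implies stability. For the other cases we use the Conley index \cite{Co} of the negative gradient flow. Consider the condition:
\begin{itemize}
\item[$(*)$] every neighborhood of $\DD$ contains an isolated invariant set whose index has non-trivial homology.
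\end{itemize}
Condition $(*)$ implies strong stability. Indeed, adding $-ab$ replaces the index by its suspension, whose homology is still non-trivial. By continuation, the gradient flow of any smooth function $C^1$-close to $\varphi_m-ab$ has a non-empty invariant set in a fixed isolating neighborhood. Such a set contains a critical point. Functions of class $C^1$ are then handled by approximation.

For a minimum set, small sublevel neighborhoods have empty exit set, so $(*)$ holds. A maximum set is treated by replacing $(\varphi_m,b)$ with $(-\varphi_m,-b)$. In case (c), the homology of the index is given by the shifted $\mathbb Z_2$-homology of the manifold, or by the critical groups.

\medskip\noindent
For (d), suppose that $(*)$ fails in a compact neighborhood $U$ of $\DD$. Let $f$ be a smooth function on $S$ equal to $\varphi_1$ near $U$, and let $\eta>0$. We construct a function $\Phi$ with no critical point in $U$ and with $\|\Phi-f\|_{C^1}\le C\eta$. This shows that $\DD$ is not stable.

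By Sard's theorem, the critical values of $f$ lie in the interior of a finite union $J$ of disjoint compact intervals, of arbitrarily small total length $|J|$. We call \emph{bottom} and \emph{top} of $f^{-1}(J)$ the preimages of the left and right endpoints. We call \emph{segments} the maximal pieces of gradient orbits in $f^{-1}(J)$. Along an orbit, $|\frac d{dt}|\nabla f|^2|\le C|\frac d{dt}f|$. So $|\nabla f|^2$ oscillates by at most $C|J|$ on each segment. We take $|J|$ much smaller than $\eta^2$. Then every segment which meets $\{|\nabla f|\ge\eta/4\}$ joins the bottom to the top. By transporting a cut-off function of $|\nabla f|$ from the bottom, we obtain a smooth function $\zeta:f^{-1}(J)\to[0,1]$ which is constant on segments, equals $1$ where $|\nabla f|\le\eta$, and vanishes where $|\nabla f|\ge4\eta$.

Now choose a second such set $J'$ in the interior of $J$, with $|J'|$ much smaller than the components of $J$ and $|J'|\,\|\nabla\zeta\|_\infty\le\eta$. Let $r\in(\eta/3,\eta/2)$ be a regular value of $|\nabla f|$ on the bottom of $f^{-1}(J')$. Remove from $f^{-1}(J')$ the segments whose bottom point has $|\nabla f|>r$. What remains is a compact surface with corners $\Sigma\subset\{|\nabla f|<\eta\}$, which contains all the critical points in its interior. Its boundary consists of a bottom part, a top part and finitely many segments. We modify $f$ in the interior of each component $\Sigma'$ of $\Sigma$.
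\begin{itemize}
\item Suppose $\Sigma'\subset U$. Together with its bottom, $\Sigma'$ forms an index pair, so their relative homology vanishes. Hence the bottom is one arc or one circle, and $\Sigma'$ is a rectangle or a cylinder joining it to the top. We can therefore replace $f$ by a function without critical points which equals $f$ near $\partial\Sigma'$.
\item Suppose $\Sigma'\not\subset U$. We perturb $f$ to a Morse function in the interior of $\Sigma'$. We then move its finitely many critical points out of $U$ by a diffeomorphism supported in that interior.
\end{itemize}
The resulting function $f_0$ has no critical point in $U$, equals $f$ outside $\Sigma$, and maps $\Sigma$ into $J'$.

Finally, take an increasing diffeomorphism $\theta$ of $\R$ such that $\theta-\mathrm{id}$ is supported in the interior of $J$, $|\theta-\mathrm{id}|\le2|J'|$, $0<\theta'\le2$, and $\theta'\|\nabla f_0\|_\infty\le\eta$ on $J'$. Set
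$$\Phi=f_0+\zeta\,(\theta(f_0)-f_0).$$
On $\Sigma$ we have $\Phi=\theta(f_0)$. So $\Phi$ has no critical point in $\Sigma\cap U$, and $|\nabla\Phi-\nabla f|\le2\eta$ on $\Sigma$. Outside $\Sigma$, since $\zeta$ is constant on segments,
$$\langle\nabla\Phi,\nabla f\rangle=\big(1-\zeta+\zeta\theta'(f)\big)|\nabla f|^2>0,\qquad|\nabla\Phi-\nabla f|\le4\eta+2|J'|\,\|\nabla\zeta\|_\infty\le6\eta .$$
Since also $|\Phi-f|\le3|J'|$, the function $\Phi$ has the required properties.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABH} M. Ahmedou, T. Bartsch, Z. Hu, \emph{Blow-up solutions for the steady state of the Keller--Segel system on Riemann surfaces}, arXiv:2409.00519.
\bibitem{AHZ} M. Ahmedou, Z. Hu, M. Zhu, \emph{Blow-up solutions for mean field equations with non-quantized singularities on Riemann surfaces with boundary}, arXiv:2602.04790.
\bibitem{BP} S. Baraket, F. Pacard, \emph{Construction of singular limits for a semilinear elliptic equation in dimension 2}, Calc. Var. PDE 6 (1998), 1--38.
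\bibitem{BJLY} D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, \emph{Uniqueness of bubbling solutions of mean field equations}, J. Math. Pures Appl. 123 (2019), 78--126.
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. PDE 16 (1991), 1223--1253.
\bibitem{CCL} S.-Y. A. Chang, C.-C. Chen, C.-S. Lin, \emph{Extremal functions for a mean field equation in two dimension}, in: Lectures on Partial Differential Equations, Int. Press, 2003, 61--93.
\bibitem{CL1} C.-C. Chen, C.-S. Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. 55 (2002), 728--771.
\bibitem{CL2} C.-C. Chen, C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003), 1667--1727.
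\bibitem{ChL} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.
\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS 38, Amer. Math. Soc., 1978.
\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant, E. Serra, \emph{An action approach to nodal and least energy normalized solutions for nonlinear Schr\"odinger equations}, preprint, 2024.
\bibitem{DKM} M. del Pino, M. Kowalczyk, M. Musso, \emph{Singular limits in Liouville-type equations}, Calc. Var. PDE 24 (2005), 47--81.
\bibitem{DvD} J. Denef, L. van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. 128 (1988), 79--138.
\bibitem{EF} P. Esposito, P. Figueroa, \emph{Singular mean field equations on compact Riemann surfaces}, Nonlinear Anal. 111 (2014), 33--65; statements are numbered as in arXiv:1210.6162.
\bibitem{EGP} P. Esposito, M. Grossi, A. Pistoia, \emph{On the existence of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 227--257.
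\bibitem{F} P. Figueroa, \emph{Singular limits for Liouville-type equations on the flat two-torus}, Calc. Var. PDE 49 (2014), 613--647.
\bibitem{HBA} Z. Hu, T. Bartsch, M. Ahmedou, \emph{Blow-up solutions for mean field equations with Neumann boundary conditions on Riemann surfaces}, arXiv:2408.16917.
\bibitem{Il} Yu. S. Ilyashenko, \emph{Finiteness Theorems for Limit Cycles}, Amer. Math. Soc., 1991.
\bibitem{KW} J. Kazdan, F. Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. 99 (1974), 14--47.
\bibitem{Li0} Y. Y. Li, \emph{On a singularly perturbed elliptic equation}, Adv. Differential Equations 2 (1997), 955--980.
\bibitem{Li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.
\bibitem{T} G. Tarantello, \emph{Selfdual Gauge Field Vortices: An Analytical Approach}, Birkh\"auser, 2008.
\bibitem{V} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992), 685--710.
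\end{thebibliography}
\end{document}
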